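# A one-formula reduction of $E_1$ to $E_0$ on the c.e. sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskey, Hamkins and Miller proved that $E_1$ and $E_0$ are computably bireducible on the computably enumerable sets, although $E_1$ is not Borel reducible to $E_0$. We give a short, self-contained proof in which the reduction is one formula and its correctness follows from one identity. The same formula gives an equally short proof of the more general theorem of Ianovski, Miller, Ng and Nies that almost inclusion of c.e. sets is a complete $\Sigma^0_3$ preorder.

## 1. Introduction

Let $(W_e)_{e\in\omega}$ be the standard list of c.e. sets, and let $W_{e,s}$ be the finite part of $W_e$ enumerated by stage $s$. We identify pairs and finite binary strings with their codes, and sets with their characteristic functions. The $c$-th *column* of $A\subseteq\omega\times\omega$ is $A^{[c]}=\{x:(c,x)\in A\}$. Define

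$$A\mathrel{E_0}B\iff A\triangle B\text{ is finite},$$

$$A\mathrel{E_1}B\iff A^{[c]}=B^{[c]}\text{ for all but finitely many }c.$$

For a relation $E$ on sets, write $i\mathrel{E^{ce}}j$ when $W_i\mathrel{E}W_j$. For binary relations $R,S$ on $\omega$, write $R\le S$ if there is a total computable $g$ such that $i\mathrel{R}j\iff g(i)\mathrel{S}g(j)$ for all $i,j$.

The principal technical result of [CHM] is the following.

**Theorem 1** (Coskey–Hamkins–Miller [CHM, Theorem 3.10]). *$E_1^{ce}\le E_0^{ce}$. Hence $E_1^{ce}$ and $E_0^{ce}$ are computably bireducible.*

It was later generalized.

**Theorem 2** (Ianovski–Miller–Ng–Nies [IMNN, Section 4]). *For every $\Sigma^0_3$ preorder $\preceq$ on $\omega$ there is a uniformly c.e. sequence $(V_e)_{e\in\omega}$ such that*

$$i\preceq j\iff V_i\setminus V_j\text{ is finite}.$$

*In particular, every $\Sigma^0_3$ equivalence relation is computably reducible to $E_0^{ce}$.*

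### Previous proofs

I know of two earlier routes to Theorem 1.

1. **The direct construction in [CHM].** All output sets are built simultaneously, with a movable marker for each column and each index. Different rules govern smaller and larger indices, and a change in one input can force enumerations into every output. The verification takes five lemmas, one of which splits into five cases according to the relative order of three indices.

2. **Deduction from Theorem 2.** This applies because $E_1^{ce}$ is $\Sigma^0_3$. The deduction is immediate, but the work then lies in Theorem 2. Its proof in [IMNN] extends the theory of effectively inseparable Boolean algebras, due to Pour-El–Kripke and Montagna–Sorbi, to the arithmetical hierarchy. It then embeds such an algebra into the c.e. sets under almost inclusion. The version in [N] starts from a small major subset of a noncomputable c.e. set. Later work such as [AS] quotes the universality of $E_0^{ce}$ from [IMNN].

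### What is new

The statements of Theorems 1 and 2 are known. This note contributes the following.

- A direct proof of Theorem 1 (Section 2). It has no interacting strategies and no cases on the order of indices. The only result it quotes is the $s$-$m$-$n$ theorem.
- Additional properties of the reduction. The output set depends only on the input *set*, not on its index, and the map on sets preserves unions and intersections.
- A direct proof of Theorem 2 by the same formula (Section 3). It uses no Boolean algebras, effective inseparability, major subsets, priority arguments or recursion theorem.

Neither proof depends on the other.

### Sources of the ideas

Least differences between columns, and the device of considering only finitely many indices on each column, appear in [CHM]. Bazhenov, Cipriani and San Mauro [BCS, Theorem 4.1] reduce $E_1$ to $E_0$ on countably many classes by restricting to a set of distinguishing coordinates that is finite in each column. Their map uses that set as an oracle, so it does not give Theorem 1.

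We avoid the oracle by counting the stages at which a coordinate appears to be irrelevant. This count is the usual device for proving that $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete [S, Theorem IV.3.2]. Coding by initial segments whose lengths differ by at most one occurs in Miller and Ng's reduction of $Z_0^{ce}$ to $E_3^{ce}$ [MN]. Separating points of a preorder by cones, as in Section 3, is standard and is also used in [IMNN].

## 2. Proof of Theorem 1

The idea is to add each bit of the input to a counter that does not depend on the input. A finite counter records the bit, and an infinite counter erases it. Throughout, $\infty+1=\infty$.

**The coordinates to keep.** Let

$$D=\bigl\{(c,x): x\text{ is the least element of }W_a^{[c]}\triangle W_b^{[c]}\text{ for some }a,b\le c\bigr\}.$$

Then for all $i,j$,

$$W_i\mathrel{E_1}W_j\iff D\cap(W_i\triangle W_j)\text{ is finite}.\tag{1}$$

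The forward direction holds because every column of $D$ is finite. For the converse, each column $c\ge\max(i,j)$ on which $W_i$ and $W_j$ differ contributes its least difference to $D\cap(W_i\triangle W_j)$.

**The counter.** Define $D_s$ like $D$, with $W_{a,s},W_{b,s}$ in place of $W_a,W_b$. The sets $D_s$ are uniformly computable. Whether $p=(c,x)$ lies in $D$ depends only on the finitely many bits $W_a(c,y)$ with $a\le c$ and $y\le x$. Hence $D_s(p)=D(p)$ for all large $s$, and so

$$h(p)=\bigl|\{s:p\notin D_s\}\bigr|\in\omega\cup\{\infty\}$$

is finite exactly when $p\in D$.

**The reduction.** For $A\subseteq\omega\times\omega$, put

$$\boxed{\ \Gamma(A)=\{(p,t): t<h(p)+A(p)\}\ }$$

where $p$ ranges over $\omega\times\omega$ and $t$ over $\omega$. The set $\Gamma(W_e)$ is c.e. uniformly in $e$, since

$$(p,t)\in\Gamma(W_e)\iff\exists s\ \Bigl[\,t<\bigl|\{r<s:p\notin D_r\}\bigr|+W_{e,s}(p)\Bigr].$$

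By the $s$-$m$-$n$ theorem there is a total computable $g$ with $W_{g(e)}=\Gamma(W_e)$.

If $h(p)=\infty$, then every $(p,t)$ lies in $\Gamma(A)$, whatever $A$ is. If $h(p)<\infty$, then the only pair $(p,t)$ whose membership depends on $A$ is $(p,h(p))$, and it lies in $\Gamma(A)$ exactly when $p\in A$. Therefore

$$\Gamma(A)\triangle\Gamma(B)=\{(p,h(p)):p\in D\cap(A\triangle B)\}.\tag{2}$$

By (1) and (2), $W_i\mathrel{E_1}W_j$ holds if and only if $W_{g(i)}\triangle W_{g(j)}$ is finite. Thus $E_1^{ce}\le E_0^{ce}$.

The reverse reduction is $W_e\mapsto W_e\times\{0\}$, because $A\times\{0\}$ and $B\times\{0\}$ differ in column $c$ exactly when $c\in A\triangle B$. $\qquad\blacksquare$

**Remark 1.** Since $W_{g(e)}=\Gamma(W_e)$, the reduction is *well-defined on c.e. sets* in the sense of [CHM]: if $W_i=W_j$, then $W_{g(i)}=W_{g(j)}$. Moreover, each bit of $\Gamma(A)$ is either constant or a copy of one fixed bit of $A$. Hence $\Gamma(A\cup B)=\Gamma(A)\cup\Gamma(B)$ and $\Gamma(A\cap B)=\Gamma(A)\cap\Gamma(B)$.

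**Remark 2.** One cannot drop the counter and simply intersect with a c.e. set $C$ that has finite columns. Given such a $C$, let $m_c=\max(C^{[c]}\cup\{0\})$. The sets $\{(c,x):x\le m_c\}$ and $\{(c,x):x\le m_c+1\}$ are c.e. and differ in every column, but they agree on $C$.

## 3. Proof of Theorem 2

Choose a computable predicate $Q$ with

$$i\preceq j\iff\exists n\,\forall u\,\exists v\ Q(i,j,n,u,v).$$

The sets $T_{i,j,n}=\{m:\forall u<m\ \exists v\ Q(i,j,n,u,v)\}$ are uniformly c.e., and

$$i\preceq j\iff T_{i,j,n}\text{ is infinite for some }n.\tag{3}$$

The coordinates are now finite binary strings $\sigma$, with the convention that $\sigma(e)=0$ for $e\ge|\sigma|$. Put

$$h(\sigma)=\Bigl|\,\bigcup\{T_{a,b,n}: a,b,n<|\sigma|,\ \sigma(a)=1,\ \sigma(b)=0\}\Bigr|\in\omega\cup\{\infty\}$$

and

$$\boxed{\ V_e=\{(\sigma,t):t<h(\sigma)+\sigma(e)\}.\ }$$

Since $h(\sigma)$ is the size of a set that is c.e. uniformly in $\sigma$, the sets $V_e$ are uniformly c.e. Directly from the definition,

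$$V_i\setminus V_j=\{(\sigma,h(\sigma)):h(\sigma)<\infty,\ \sigma(i)=1,\ \sigma(j)=0\}.\tag{4}$$

*Suppose $i\preceq j$.* By (3), fix $n$ with $T_{i,j,n}$ infinite. Every $\sigma$ with $|\sigma|>\max(i,j,n)$, $\sigma(i)=1$ and $\sigma(j)=0$ has $h(\sigma)=\infty$. So only finitely many strings contribute to (4), and $V_i\setminus V_j$ is finite.

*Suppose $i\not\preceq j$.* Let $U=\{k:i\preceq k\}$, so that $i\in U$ and $j\notin U$. If $a\in U$ and $b\notin U$, then $a\not\preceq b$ by transitivity, and so every $T_{a,b,n}$ is finite by (3). Thus, if $\sigma$ is an initial segment of the characteristic function of $U$, then $h(\sigma)$ is the size of a finite union of finite sets. Every such $\sigma$ of length greater than $\max(i,j)$ contributes to (4), so $V_i\setminus V_j$ is infinite.

Finally, if $\preceq$ is an equivalence relation, symmetry shows that $i\preceq j$ holds exactly when $V_i\triangle V_j$ is finite. The $s$-$m$-$n$ theorem gives a total computable $f$ with $W_{f(e)}=V_e$, and $f$ reduces $\preceq$ to $E_0^{ce}$. $\qquad\blacksquare$
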